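\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\bc}{\mathrm{bc}}
\DeclareMathOperator{\inmat}{indmatch}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\chara}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Linearity defect two]{Edge ideals of bipartite graphs with linearity defect two}
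\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fr\"oberg classified the edge ideals of linearity defect $0$, and Nguyen and Vu classified those of linearity defect $1$. We take the next step for bipartite graphs: the edge ideal has linearity defect at most $2$ if and only if the graph avoids six explicit induced subgraphs, each with at most ten vertices. The condition is therefore independent of the field, which answers the bipartite case of a question of Nguyen and Vu. A reduction along star cutsets, valid for all graphs, extends the classification to a class containing the weakly chordal graphs. We also construct edge ideals whose linearity defect depends on the characteristic although their Betti numbers do not.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, and let $S$ be the polynomial ring over a field $\kk$ whose variables are the vertices of $G$. The \emph{edge ideal} $I(G)\subseteq S$ is generated by the products $xy$ of adjacent vertices. By Fr\"oberg's theorem \cite{Fr}, $I(G)$ has a linear resolution exactly when the complement $G^c$ is chordal. One way to go further is to allow larger regularity. Fern\'andez-Ramos and Gimenez \cite{FG} characterized the connected bipartite graphs with $\reg I(G)=3$; for recent work on regularity $4$, see Kanno \cite{Kan}. However, the condition $\reg I(G)=3$ depends on the field in general \cite{K}, and so does the condition $\reg I(G)=4$ for bipartite graphs \cite{DK}.

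Another way is to use the \emph{linearity defect} $\lind I(G)$ of Herzog and Iyengar \cite{HIy}, which vanishes precisely in Fr\"oberg's case. Nguyen and Vu \cite{NV} proved that $\lind I(G)=1$ if and only if $G$ is weakly chordal and its induced matching number $\inmat(G)$ is $2$. They observed that the condition $\lind I(G)=3$ depends on the field, and asked whether $\lind I(G)=2$ has a combinatorial description that does not \cite[Question 8.4]{NV}. For bipartite graphs they found dependence on the field at the value $6$, and asked about the values $2,\ldots,5$.

We settle the value $2$ for bipartite graphs. Write $G^{\bc}$ for the bipartite complement of a bipartite graph $G$, and put
\[
\Fc=\bigl\{C_8,\ \ C_{10},\ \ 4K_2,\ \ C_6\sqcup K_2,\ \ (4K_2)^{\bc},\ \ (C_{10})^{\bc}\bigr\}.
\]
The last two graphs are the cube and the M\"obius ladder on ten vertices. A graph is \emph{$\Fc$-free} if it has no induced subgraph in $\Fc$.

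\begin{thm}[See Theorem \ref{thm_ld2}]
\label{thm_main1}
Let $G$ be a bipartite graph. Over any field, $\lind I(G)\le 2$ if and only if $G$ is $\Fc$-free. Moreover, $\lind I(G)=2$ if and only if $G$ is $\Fc$-free and has an induced $C_6$ or $3K_2$.
\end{thm}

Our second result holds for all graphs. It carries Theorem \ref{thm_main1} over to a class that includes every graph of linearity defect at most $1$.

\begin{thm}[See Theorem \ref{thm_star}]
\label{thm_main2}
Every graph $G$ has an induced subgraph $H$ such that $\lind I(H)=\lind I(G)$ and $H^c$ has no star cutset. Hence Theorem \ref{thm_main1} remains true whenever each non-bipartite induced subgraph of $G$ has a star cutset in its complement. All weakly chordal graphs have this property.
\end{thm}

We do not settle \cite[Question 8.4]{NV} for arbitrary graphs. Section \ref{sect_char} shows that no finite list can serve there, even after all anticycles are added to it. It also shows that the value $3$ can depend on any prescribed finite set of primes while the Betti numbers stay fixed.

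The proof in \cite{NV} deletes a co-two-pair and uses a Betti splitting. The hexagon has linearity defect $2$ and no co-two-pair, so a different method is needed. We start from Katth\"an's description of the linear part of a Stanley--Reisner resolution \cite{Kat}, which follows work of Yanagawa \cite{Y}; see also Okazaki and Yanagawa \cite{OY}. From it we derive a formula for the linearity defect that can be evaluated at any non-isolated vertex (Proposition \ref{prop_vertex}). The combinatorial input is a structure theorem for $\Fc$-free bipartite graphs without nested neighborhoods (Theorem \ref{thm_structure}). It supplies a vertex at which the formula is easy to evaluate, and cutsets that bound the regularity of both $I(G)$ and $I(G^{\bc})$.

Section \ref{sect_background} collects the background, and Section \ref{sect_linear} treats the linear part. The structure theorem is proved in Section \ref{sect_structure} and Theorem \ref{thm_main1} in Section \ref{sect_ld2}. Section \ref{sect_applications} contains applications, including Theorem \ref{thm_main2}. Section \ref{sect_char} is about the characteristic and the remaining questions.

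\section{Background}
\label{sect_background}

\subsection{Linearity defect}
Let $F$ be the minimal graded free resolution of a homogeneous ideal $I\subseteq S$. Its \emph{linear part} $\linp F$ arises by erasing all entries of degree at least $2$ in the matrices of the differential. One sets
\[
\lind I=\sup\{i: H_i(\linp F)\ne 0\},\qquad \lind (0)=0.
\]

\subsection{Graphs and their edge ideals}
We write $V$ for the vertex set of $G$, $G[U]$ for the induced subgraph on $U$, and $N(v)$ for the set of neighbors of $v$. The set $N[U]$ consists of $U$ and the neighbors of its vertices. For an edge $e$, put $G_e=G\setminus N[e]$. A \emph{hole} is an induced cycle of length at least $4$. A graph is \emph{weakly chordal} if neither it nor its complement has a hole of length at least $5$.

\begin{thm}[{\cite{Fr}, \cite[Theorems 1.1, 1.2, 6.2]{NV}, \cite[Theorem 14]{W}}]
\label{thm_known}
Let $G$ be a graph with an edge.
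\begin{enumerate}[\quad\rm(i)]
\item $\lind I(G)\le 1$ if and only if $G$ is weakly chordal and $\inmat(G)\le 2$.
\item If $G$ is weakly chordal, then $\lind I(G)=\inmat(G)-1$ and $\reg I(G)=\inmat(G)+1$.
\item $\lind I(C_n)=2\lfloor (n-2)/3\rfloor$ for $n\ge 3$.
\end{enumerate}
\end{thm}

Let $\Ind G$ be the complex of independent sets of $G$. For $U\subseteq V$, put
\[
\Hc_j(U)=\rH_j(\Ind G[U];\kk).
\]
By Hochster's formula, if $G$ has an edge, then $\reg I(G)-2$ is the largest $j$ such that some $\Hc_j(U)$ is non-zero. The following is Engstr\"om's fold lemma.

\begin{lem}[\cite{E}]
\label{lem_fold}
If $u\ne v$ and $N(v)\subseteq N(u)$, then the inclusion $\Ind(G\setminus u)\subseteq\Ind G$ is a homotopy equivalence.
\end{lem}

\subsection{Bipartite graphs}
A bipartite graph $G$ comes with a fixed partition $V=X\sqcup Y$. We call the vertices in $X$ \emph{rows} and those in $Y$ \emph{columns}. We always write $B=G^{\bc}$; thus a row and a column are adjacent in $B$ exactly when they are not adjacent in $G$. A hole is \emph{long} if its length is at least $8$. A \emph{theta} is a graph formed by three internally disjoint paths of length $3$ with the same ends.

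We have $C_8^{\bc}\cong C_8$, $C_6^{\bc}\cong 3K_2$, and $(C_6\sqcup K_2)^{\bc}$ is a theta. Every cycle of length at least $12$ has an induced $4K_2$. Hence $G$ is $\Fc$-free if and only if:
\begin{enumerate}
\item[(F1)] neither $G$ nor $B$ has a long hole or an induced $4K_2$;
\item[(F2)] $G$ has no induced $C_6\sqcup K_2$; equivalently, $B$ has no induced theta.
\end{enumerate}

We call $G$ \emph{stiff} if distinct vertices on the same side always have incomparable neighborhoods. Then $B$ is stiff as well. A bipartite graph is \emph{chordal bipartite} if all its holes have length $4$. For bipartite graphs this is the same as being weakly chordal.

\begin{lem}
\label{lem_stiff}
In a stiff chordal bipartite graph, every vertex has degree at most $1$.
\end{lem}
\begin{proof}
By Golumbic and Goss \cite{GG}, each component with an edge has an edge $xy$ such that $N(x)\cup N(y)$ induces a complete bipartite graph. Any neighbor $x'\neq x$ of $y$ would satisfy $N(x)\subseteq N(x')$. So $y$ has degree $1$, and likewise $x$.
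\end{proof}

Let $D_U$ be the complex of subsets of $X\cap U$ that have a common neighbor in $B[U]$. The next lemma is well known: see \cite[Proposition 6.2]{NR} and \cite{Bar} for (i), and \cite{FG} for (iii).

\begin{lem}
\label{lem_suspension}
Let $G$ be bipartite.
\begin{enumerate}[\quad\rm(i)]
\item For $j\ge 1$ there is an isomorphism $\Hc_j(U)\cong\rH_{j-1}(D_U;\kk)$, natural in $U$.
\item $\Hc_1(U)$ is the space of formal linear combinations, with coefficient sum zero, of the components of $B[U]$ that contain an edge.
\item If $B$ is chordal bipartite, then $\Hc_j(U)=0$ for all $j\ge 2$ and all $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Both sides of (i) vanish if $U$ misses $X$ or $Y$. Otherwise, $\Ind G[U]$ is covered by the simplex on $X\cap U$ and the union of the stars of the columns. This union is contractible by the nerve lemma, and it meets the simplex in $D_U$. The Mayer--Vietoris sequence gives (i), and (ii) is the case $j=1$. For (iii), Lemma \ref{lem_fold} lets us assume that $G[U]$ is stiff. Then $\dim D_U\le 0$ by Lemma \ref{lem_stiff}.
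\end{proof}

\section{Linearity defect and induced subcomplexes}
\label{sect_linear}

\subsection{The linear part}
A \emph{diagram} $\Dc$ on a finite ordered set $V$ is a covariant functor from the subsets of $V$ to $\kk$-vector spaces. Let $T(\Dc)$ be the cochain complex with
\[
T^p(\Dc)=\bigoplus_{|U|=p}\Dc(U),
\]
whose differential is the sum of the maps $\Dc(U)\to\Dc(U\cup u)$, $u\notin U$, with signs $(-1)^{|\{u'\in U:\,u'<u\}|}$. Write $h^p(\Dc)$ for its cohomology. The functor $T$ is exact, and we use two elementary facts about it.
\begin{enumerate}
\item[(T1)] If for some fixed $u$ all the maps $\Dc(U)\to\Dc(U\cup u)$ are bijective, then $T(\Dc)$ is acyclic.
\item[(T2)] For a simplicial complex $\Delta$ on $V$, let $\kk_\Delta$ be the diagram with value $\kk$ on the faces of $\Delta$ and $0$ elsewhere. Then $h^p(\kk_\Delta)=\rH^{p-1}(\Delta;\kk)$.
\end{enumerate}
The spaces $\Hc_j(U)$ form a diagram $\Hc_j$. The complexes $T(\Hc_j)$ also occur in toric topology, where they define double homology \cite{LPSS}. Put
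\[
\lambda(G)=\sup\{p-j-2: j\ge 0,\ h^p(\Hc_j)\ne 0\}.
\]

\begin{prop}
\label{prop_lambda}
If $G$ has an edge, then $\lind I(G)=\max_{U\subseteq V}\lambda(G[U])$.
\end{prop}
\begin{proof}
By \cite[Theorem 1.1]{Kat}, the linear part of the minimal free resolution of $I(G)$ has $i$-th term
\[
\bigoplus_{U\subseteq V}\rH^{|U|-i-2}(\Ind G[U];\kk)\otimes_\kk S(-U),
\]
and its differential is the signed sum of the maps $\omega\otimes f\mapsto\omega|_{U\setminus u}\otimes uf$. Its component in a multidegree with support $W$ is therefore the direct sum, over $j\ge0$, of the duals of the complexes $T(\Hc_j)$ of the graph $G[W]$. The dual of $T^p(\Hc_j)$ lies in homological degree $p-j-2$.
\end{proof}

The terms with $v\in U$ form a subcomplex of $T(\Hc_j)$. Up to a shift, it is the complex of the diagram $\Hc_j(-\cup v)$ on $V\setminus v$. The quotient is the complex $T(\Hc_j)$ of $G\setminus v$. Thus
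\begin{equation}
\label{eq_delete}
\lambda(G)=\lambda(G\setminus v)\quad\text{if $T(\Hc_j(-\cup v))$ is acyclic for all $j\ge 0$.}
\end{equation}

\begin{cor}
\label{cor_fold}
If $u\neq v$ and $N(v)\subseteq N(u)$, then $\lambda(G)=\lambda(G\setminus v)$.
\end{cor}
\begin{proof}
Combine Lemma \ref{lem_fold}, (T1) and \eqref{eq_delete}.
\end{proof}

\subsection{A formula at one vertex}
Fix a vertex $v$ such that $A=N(v)$ is non-empty, and let $W=V\setminus N[v]$. For $j\ge -1$, define a diagram on $V\setminus v$ by
\[
\Kc_j(U)=\ker\bigl(\Hc_j(U\cap W)\to\Hc_j(U)\bigr).
\]
The diagram $\Kc_{-1}$ has value $\kk$ on the non-empty subsets of $A$ and $0$ elsewhere. So its only cohomology is $h^1(\Kc_{-1})=\kk$.

\begin{prop}
\label{prop_vertex}
With this notation, the following statements hold.
\begin{enumerate}[\quad\rm(i)]
\item $\Kc_j(U)$ is a quotient of $\Hc_{j+1}(U\cup v)$.
\item $\lambda(G)=\max\{q-j-2: j\ge -1,\ h^q(\Kc_j)\ne 0\}$.
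\item If $G$ is bipartite, then $h^q(\Kc_0)\cong\rH^{q-2}(\Ind B;\kk)$ for $q\ge 5$.
\end{enumerate}
\end{prop}
\begin{proof}
The link of $v$ in $\Ind G[U\cup v]$ is $\Ind G[U\cap W]$. For $j\ge 0$ this gives an exact sequence of diagrams on $V\setminus v$,
\[
0\to\Kc_j\to\Hc_j(-\cap W)\to\Hc_j(-)\xrightarrow{\ f\ }\Hc_j(-\cup v)\to\Kc_{j-1}\to 0,
\]
which proves (i). As $A\ne\emptyset$, the complex of $\Hc_j(-\cap W)$ is acyclic by (T1). Hence $h^p(\ker f)\cong h^{p+1}(\Kc_j)$. The complex $T(\Hc_j)$ of $G$ is a shifted mapping cone of $T(f)$, so we obtain a long exact sequence
\begin{equation}
\label{eq_les}
\cdots\to h^{p+1}(\Kc_j)\to h^p(\Hc_j)\to h^{p-1}(\Kc_{j-1})\to h^{p+2}(\Kc_j)\to\cdots.
\end{equation}
Give $h^q(\Kc_j)$ the weight $q-j-2$, and let $m$ be the largest weight of a non-zero such group. If $i=p-j-2$, the three $\Kc$-terms in \eqref{eq_les} have weights $i+1$, $i$ and $i+2$. So $h^p(\Hc_j)=0$ when $i>m$. When $i=m$, the group $h^p(\Hc_j)$ maps onto $h^{p-1}(\Kc_{j-1})$, which is non-zero for a suitable $j$. This proves (ii).

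For $j=0$, the sequence gives $h^q(\Kc_0)\cong h^{q-1}(\Hc_0)$ for $q\ge5$. If $G$ is bipartite, then $\Hc_0(U)=\kk$ when $U$ meets both sides and is independent in $B$, and $\Hc_0(U)=0$ otherwise. So $\Hc_0$ is the kernel of $\kk_{\Ind B}\to\kk_{\Delta}$, where $\Delta$ is the union of the simplices on $X$ and on $Y$. Now (T2) gives (iii).
\end{proof}

\section{Stiff graphs and frames}
\label{sect_structure}

This section is purely combinatorial. Its goal is the following result.

\begin{thm}
\label{thm_structure}
Let $G\ne 3K_2$ be a stiff $\Fc$-free bipartite graph with an induced $3K_2$. Then:
\begin{enumerate}[\quad\rm(a)]
\item some edge $g$ of $B$ is such that $B_g$ is disconnected;
\item some vertex $v$ has a common neighbor in $G$ with every vertex on its side;
\item some edge $e$ of $G$ is such that $G_e$ is disconnected.
\end{enumerate}
\end{thm}

Let $G$ be as in the theorem. It has no isolated vertices. Adjacency refers to $G$ unless $B$ is mentioned. For distinct vertices $a,b$ on the same side, a \emph{witness for $(a,b)$} is a neighbor of $a$ that is not adjacent to $b$. Witnesses exist by stiffness.

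We use a device familiar from the theory of weakly chordal graphs, that of a maximal connected set. Choose $M\subseteq V$ maximal such that $G[M]$ is connected, has an edge, and $R=V\setminus N[M]$ contains an induced $2K_2$. Put $Z=N[M]\setminus M$. A \emph{frame} is an induced $2K_2$ in $G[R]$. We write it as $\{x_1y_1,x_2y_2\}$ with $x_i\in X$. By maximality,
\begin{equation}
\label{eq_max}
\text{every vertex of $Z$ has a neighbor in every frame.}
\end{equation}
By (F1) and (F2), $G[R]$ is chordal bipartite and has no induced $3K_2$. Also $G[M]$ has no induced $2K_2$, so its neighborhoods on each side are nested. Thus $M$ has a row $k_0$ adjacent to all its columns, and a column $l_0$ adjacent to all its rows.

Fix a frame. A vertex outside it is \emph{single} if it has exactly one neighbor in the frame. Let $\Sigma$ be the set of vertices with two neighbors in the frame, and let $C$ be the set of non-isolated vertices of $B[\Sigma]$. In $B$, the frame induces the edges $x_1y_2$ and $x_2y_1$, and no edge joins it to $\Sigma$. Since $B$ has no induced $4K_2$, the graph $B[C]$ is connected or empty.

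A vertex outside $C$ is \emph{attached} if it has a $B$-neighbor in $C$. Any two attached vertices are joined by a path in $B$ with non-empty interior contained in $C$. A shortest such path is called a \emph{$C$-path}. All these notions are symmetric under exchanging the indices $1,2$, and under exchanging rows and columns.

\begin{lem}
\label{lem_frame}
For every frame:
\begin{enumerate}[\quad\rm(i)]
\item the two ends of an edge of $G[M]$ are not both attached.
\end{enumerate}
If moreover $u\in Z$ is a single row adjacent to $y_1$, then:
\begin{enumerate}[\quad\rm(i)]
\setcounter{enumi}{1}
\item every witness $t$ for $(x_1,u)$ is adjacent to $x_2$, and every witness $s$ for $(y_2,t)$ is adjacent to $y_1$; in particular $s,t\in C$ and $u$ is attached;
\item no neighbor of $u$ in $M$ is attached;
\item every attached single vertex is adjacent to $y_1$ or to $x_2$.
\end{enumerate}
\end{lem}
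\begin{proof}
(i) Let $kl$ be such an edge, with $k$ a row. A $C$-path from $k$ to $l$ has length at least $3$. Together with the paths $k\,y_1\,x_2\,l$ and $k\,y_2\,x_1\,l$ of $B$, it gives an induced theta or a long hole in $B$.

(ii) Neither $t$ nor $s$ lies in $M$. Suppose first that $t\in Z$. A shortest path from $u$ to $t$ through $M$ forms a hole with $t\,x_1\,y_1\,u$. By (F1), this hole is a hexagon $t\,x_1\,y_1\,u\,l\,k$ with $k,l\in M$. By (F2), the edge $x_2y_2$ has a neighbor on it, so $x_2$ is adjacent to $t$. Assume that $s$ is not adjacent to $y_1$. Applying (F2) to the edge $sy_2$ shows that $s$ is adjacent to $l$. Then $s\,y_2\,x_2\,t\,x_1\,y_1\,u\,l$ is a long hole.

Now suppose that $t\in R$. If $t$ is not adjacent to $x_2$, then $u$ has no neighbor in the frame $\{x_1t,x_2y_2\}$, contrary to \eqref{eq_max}. Assume that $s$ is not adjacent to $y_1$. If $s\in R$, then $u$ has no neighbor in the frame $\{x_1t,sy_2\}$. If $s\in Z$, then the induced path $s\,y_2\,x_2\,t\,x_1\,y_1\,u$ closes through $M$ to a long hole. Both are impossible.

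(iii) Suppose that a neighbor $l\in M$ of $u$ is attached, and let $k\in M$ be adjacent to $l$. By (i), $k$ is not attached. A $C$-path from $u$ to $l$, followed by $l\,x_2\,y_1\,k\,y_2\,u$, is then a long hole in $B$.

(iv) Let $l\in M$ be a neighbor of $u$; it is not attached, by (iii). Let $w$ be an attached single vertex.

Suppose that $w$ is adjacent to $x_1$. By (ii) it is not a witness for $(x_1,u)$, so it is adjacent to $u$. A $C$-path from $u$ to $w$, followed by $w\,x_2\,l\,x_1\,y_2\,u$, is a long hole in $B$.

Suppose that $w$ is adjacent to $y_2$. If $t\in C$ were a common $B$-neighbor of $u$ and $w$, then $w$ would be a witness for $(y_2,t)$, contrary to (ii). So a $C$-path from $u$ to $w$ has length at least $4$. Follow it by $w\,l\,x_1\,y_2\,u$ if $w$ is not adjacent to $l$, and by $w\,y_1\,x_2\,l\,x_1\,y_2\,u$ otherwise. Either way we get a long hole in $B$.
\end{proof}

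Call a vertex of $R$ \emph{full} if it is adjacent to all vertices of $Z$ on the opposite side. By Lemma \ref{lem_frame}(ii) and symmetry, all single vertices in $Z$ are attached. So Lemma \ref{lem_frame}(iv) and \eqref{eq_max} give:
\begin{equation}
\label{eq_full}
\text{every frame can be numbered so that $y_1$ and $x_2$ are full.}
\end{equation}
If $a\neq a'$ are full and on the same side, then the witnesses for $(a,a')$ and $(a',a)$ lie in $R$. Hence
\begin{equation}
\label{eq_twofull}
\text{two full vertices on the same side lie in a common frame.}
\end{equation}

\begin{lem}
\label{lem_goodframe}
There is a frame such that $C\ne\emptyset$ and every attached single vertex is adjacent to $y_1$ or to $x_2$.
\end{lem}
\begin{proof}
If some frame has a single vertex in $Z$, apply Lemma \ref{lem_frame}(ii),(iv) and symmetry. Otherwise all vertices of all frames are full. By \eqref{eq_twofull}, the union of the frames induces a stiff subgraph of $G[R]$. By Lemma \ref{lem_stiff}, there is only one frame. A single vertex in $R$ would yield another frame, so there are no single vertices at all.

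If $\Sigma=\emptyset$, the frame is a union of components of $G$. The rest of $G$ is stiff and has no induced $2K_2$, so it is one edge. Then $G=3K_2$, which is excluded. So $\Sigma$ contains a vertex $\sigma$, say a column. A witness for $(y_1,\sigma)$ is neither $x_1$ nor single, so it lies in $\Sigma$. Hence $\sigma\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
For (a) and (b), use the frame from Lemma \ref{lem_goodframe}.

(a) Let $g=x_1y_2$. An attached vertex either has no neighbor in the frame, or is single and adjacent to $y_1$ or $x_2$. In both cases it is $B$-adjacent to $x_1$ or $y_2$. So $C$ is a component of $B_g$, and $B_g$ also contains $x_2$.

(b) By Lemma \ref{lem_frame}(i), we may assume that $l_0$ is not attached, after exchanging both the sides and the indices if necessary. Let $v$ be a row in $C$. It is adjacent to $y_1$, $y_2$ and $l_0$. Suppose that a row $p$ has no common neighbor with $v$. Then $p$ lies in $R$, outside the frame, and has no neighbor in the frame. Let $b$ be a witness for $(p,x_2)$. It has a neighbor in the frame, by \eqref{eq_max} if $b\in Z$, and because $G[R]$ has no induced $3K_2$ if $b\in R$. Thus $b$ is single and adjacent to $x_1$. It is attached, as it is not adjacent to $v$. This contradicts the choice of the frame.

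(c) Assume that no $G_e$ is disconnected.

\medskip\noindent
\textsf{Step 1:} There are exactly one full row and one full column.

Number any frame as in \eqref{eq_full}. The graph $G_{x_2y_2}$ contains $M$ and $x_1y_1$ and is connected. So $Z$ has a vertex $u$ with no neighbor in $\{x_2,y_2\}$. As $x_2$ is full, $u$ is a single row adjacent to $y_1$. Symmetrically, $Z$ has a single column adjacent to $x_2$. Thus $y_2$ and $x_1$ are not full. By \eqref{eq_twofull}, $y_1$ is the only full column and $x_2$ the only full row. Both belong to every frame. From now on we fix one frame.

\medskip\noindent
\textsf{Step 2:} The row $x_2$ is adjacent to every column outside $M\cup\{y_1\}$, and $y_1$ is adjacent to every row outside $M\cup\{x_2\}$.

Suppose that a column $y\ne y_1$ outside $M$ is not adjacent to $x_2$. Then $y\in R$. If $y$ is adjacent to $x_1$, the frame $\{x_1y,x_2y_2\}$ omits $y_1$. Otherwise, a witness $x$ for $(y,y_1)$ lies in $R$, and the frame $\{x_1y_1,xy\}$ omits $x_2$. Both contradict Step 1. The second claim is symmetric.

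\medskip\noindent
\textsf{Step 3:} $\Sigma=C$, and every single vertex is attached.

Let $a$ be a row that is single or lies in $\Sigma$. By Step 2, $a$ is adjacent to $y_1$, and so a witness for $(x_1,a)$ is adjacent to $x_2$. Hence $a$ has a $B$-neighbor in $\Sigma$. The same holds for columns, and both claims follow.

\medskip\noindent
\textsf{Step 4:} Neither $l_0$ nor $k_0$ is attached.

By symmetry, suppose that $l_0$ is attached. Then $k_0$ is not, by Lemma \ref{lem_frame}(i). Let $l\in M$ be a neighbor of $u$. It is not attached, by Lemma \ref{lem_frame}(iii). Let $k$ be a witness for $(l_0,l)$. If $k\in Z$, then either $k$ is single, and $l_0$ is not attached by Lemma \ref{lem_frame}(iii), or $k\in C$, and $l$ is attached. Hence $k\in M$, and $k\neq k_0$.

A witness $z$ for $(k,k_0)$ lies in $Z$. It is not in $C$, because $k_0$ is not attached. So $z$ is single, adjacent to $x_2$, and attached. A $C$-path from $z$ to $l_0$ forms a hole in $B$ with $l_0\,x_2\,y_1\,k_0\,z$, so it has length $2$. Its middle vertex $s$ is adjacent to neither $z$ nor $l_0$. It is adjacent to $l$, since $l$ is not attached. Then $s\,y_2\,x_2\,z\,k\,l_0\,k_0\,l$ is a long hole in $G$, a contradiction.

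\medskip\noindent
\textsf{Step 5:} The graph $G_{k_0l_0}$ is connected, contains the frame, and misses $M$. By Step 2, a shortest path in it from $y_1$ to $x_2$ has the form $y_1\,a\,b\,x_2$. As $a$ is not adjacent to $l_0$ and $b$ is not adjacent to $k_0$, Steps 3 and 4 give $a,b\notin\Sigma$. This also excludes $a=x_1$ and $b=y_2$. So $a$ and $b$ are single, hence attached. A $C$-path from $a$ to $b$, followed by $b\,k_0\,y_1\,x_2\,l_0\,a$, is a long hole in $B$. This contradiction proves (c).
\end{proof}

\section{Linearity defect two}
\label{sect_ld2}

We first use parts (a) and (c) of Theorem \ref{thm_structure}.

\begin{prop}
\label{prop_reg}
If $G$ is an $\Fc$-free bipartite graph, then
\[
\rH_j(\Ind G;\kk)=\rH_j(\Ind B;\kk)=0\quad\text{for all } j\ge 3.
\]
\end{prop}
\begin{proof}
We use induction on $|V|$. By Lemma \ref{lem_fold}, we may assume that $G$ is stiff. If $G$ has no induced $3K_2$, then $B$ is chordal bipartite. In that case Lemma \ref{lem_suspension}(iii) handles $\Ind G$. By Lemma \ref{lem_stiff} and (F1), $\Ind B$ is a cone or a sphere of dimension at most $2$. If $G=3K_2$, both complexes have dimension $2$.

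In the remaining case, let $\Gamma$ be either $G$ or $B$. By Theorem \ref{thm_structure}, $\Gamma$ has an edge $xy$, with $x$ a row, such that the vertices of $\Gamma_{xy}$ split into non-empty sets $A_1,A_2$ with no edge of $\Gamma$ between them. The faces of $\Delta=\Ind\Gamma^{\bc}$ are the sets in which every row is $\Gamma$-adjacent to every column. Let $\Delta_i$ be the restriction of $\Delta$ to $V\setminus A_i$. Then $\Delta_1\cap\Delta_2$ is a cone with apex $x$.

A face outside $\Delta_1\cup\Delta_2$ meets both $A_1$ and $A_2$. Its vertices in $A_1\cup A_2$ are therefore all rows or all columns. The faces of the first kind are paired by adding or removing $x$, and those of the second kind by adding or removing $y$. So the relative chain complex of $(\Delta,\Delta_1\cup\Delta_2)$ is a direct sum of two acyclic complexes. Hence $\rH_j(\Delta)\cong\rH_j(\Delta_1)\oplus\rH_j(\Delta_2)$, and the induction hypothesis applies.
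\end{proof}

Part (b) of Theorem \ref{thm_structure} provides the vertex required in the next result.

\begin{prop}
\label{prop_K1}
Let $G$ be an $\Fc$-free bipartite graph. Suppose that the row $v$ has a common neighbor in $G$ with every row. Then the complex $T(\Kc_1)$ formed at $v$ is acyclic.
\end{prop}
\begin{proof}
Recall that $A=N_G(v)$ and $W=V\setminus N_G[v]$. In this proof, adjacency refers to $B$. Thus $v$ is adjacent to every column of $W$, and no row is adjacent to all of $A$.

Filter $T(\Kc_1)$ by $|U\cap W|$. It suffices to show, for each fixed $U_0\subseteq W$, that the diagram $A'\mapsto\Kc_1(U_0\cup A')$ on $A$ has an acyclic complex. Let $\Pc$ be the set of components of $B[U_0]$ that contain an edge. By Lemma \ref{lem_suspension}(ii), $\Kc_1(U_0\cup A')$ is spanned by the differences $P-Q$ of members of $\Pc$ that lie in the same component of $B[U_0\cup A']$. Say that $a\in A$ \emph{links} $P$ and $Q$ if it has neighbors in both.

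\medskip\noindent
\textsf{Step 1:} $\Kc_1(U_0\cup A')$ is spanned by the differences of pairs linked by a vertex of $A'$.

Indeed, a path between members of $\Pc$ breaks into paths inside members and paths whose interior avoids all members. Take a shortest path of the latter kind between $P\ne Q$. Its ends are rows, and its interior contains no column of $W$. Adding a column of $P$, a column of $Q$ and $v$ turns it into a hole. By (F1), its interior is a single vertex of $A'$.

\medskip\noindent
\textsf{Step 2:} The linked pairs are the edges of a forest on $\Pc$.

No $a\in A$ has neighbors in three members of $\Pc$, since this would give an induced theta with ends $v$ and $a$. Suppose that $P_1,\ldots,P_m$ is a cycle, $m\ge3$, and that $a_i$ links $P_i$ and $P_{i+1}$, with indices modulo $m$. Shortest paths from $a_{i-1}$ to $a_i$ through $P_i$ form a hole of length at least $2m$. So $m=3$, and each path has a single interior vertex $p_i$. If $s_i\in P_i$ is a neighbor of $p_i$, then $v\,s_1\,p_1\,a_3\,p_3\,a_2\,p_2\,s_2$ is a long hole, a contradiction.

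\medskip\noindent
\textsf{Step 3:} If $a$ and $a'$ both link $P$ and $Q$, then their neighborhoods in $P$ are nested, and so are those in $Q$.

They have a common neighbor in $P\cup Q$, as otherwise shortest paths through $P$ and through $Q$ would form a long hole. Say $q\in Q$ is one, and let $s''\in Q$ be a neighbor of $q$. Suppose that $p\in P$ is adjacent to $a$ but not $a'$, and $p'\in P$ is adjacent to $a'$ but not $a$. If $p$ and $p'$ have a common neighbor $s\in P$, then the paths
\[
s\,p\,a\,q,\qquad s\,p'\,a'\,q,\qquad s\,v\,s''\,q
\]
form an induced theta. Otherwise, choose neighbors $s,s'\in P$ of $p,p'$; then $v\,s\,p\,a\,q\,a'\,p'\,s'$ is a long hole. So the neighborhoods in $P$ are nested. In particular $a$ and $a'$ have a common neighbor in $P$, and the same argument applies to $Q$.

\medskip
By Steps 1 and 2, our diagram is a direct sum indexed by the linked pairs. The summand of $\{P,Q\}$ has value $\kk$ if $A'$ contains a vertex linking $P$ and $Q$, and $0$ otherwise. If all vertices of $A$ linked $P$ and $Q$, then by Step 3 some row of $P$ would be adjacent to all of $A$. So some vertex of $A$ does not link them, and the complex of this summand is acyclic by (T1).
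\end{proof}

We can now prove Theorem \ref{thm_main1}.

\begin{thm}
\label{thm_ld2}
A bipartite graph $G$ satisfies $\lind I(G)\le 2$ if and only if it is $\Fc$-free. Equality holds if and only if, in addition, $G$ has an induced $C_6$ or $3K_2$.
\end{thm}
\begin{proof}
For necessity, by Proposition \ref{prop_lambda} it suffices to show that each member of $\Fc$ has linearity defect at least $3$. Theorem \ref{thm_known} covers $C_8$, $C_{10}$ and $4K_2$. For the cube, $\Ind B$ is a $3$-sphere, so $\lambda\ge3$ by Proposition \ref{prop_vertex}(ii),(iii). For the M\"obius ladder, $D_U$ is a pentagon if $U=V$ and a forest otherwise. Hence $h^{10}(\Hc_2)\ne0$ and $\lambda\ge6$.

For $C_6\sqcup K_2$, let $va$ be the isolated edge. Then $\Kc_j(U)$ is $\Hc_j(U\setminus a)$ if $a\in U$, and $0$ otherwise. So $\lambda(C_6\sqcup K_2)\ge\lambda(C_6)+1$. By Theorem \ref{thm_known}, $C_6$ has linearity defect $2$ and its proper induced subgraphs have linearity defect at most $1$. Thus $\lambda(C_6)=2$, as required.

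For sufficiency, we show by induction on $|V|$ that $\lambda(G)\le2$ for every $\Fc$-free bipartite graph. By Corollary \ref{cor_fold}, we may assume that $G$ is stiff. We may also assume that $G$ has an edge and, by Theorem \ref{thm_known}(ii), that $G\neq 3K_2$.

If $G$ has no induced $3K_2$, let $v$ be any non-isolated vertex. Then $\Kc_1=0$ by Lemma \ref{lem_suspension}(iii) and Proposition \ref{prop_vertex}(i). Otherwise, take $v$ from Theorem \ref{thm_structure}(b) and apply Proposition \ref{prop_K1}. In both cases $h^q(\Kc_1)=0$ for all $q$.

Proposition \ref{prop_reg}, applied to all induced subgraphs, together with Proposition \ref{prop_vertex}(i),(iii), gives $\Kc_j=0$ for $j\ge2$ and $h^q(\Kc_0)=0$ for $q\ge5$. Hence $\lambda(G)\le2$ by Proposition \ref{prop_vertex}(ii).

The last assertion follows from Theorem \ref{thm_known}(i).
\end{proof}

\section{Applications}
\label{sect_applications}

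\subsection{Regularity}
Woodroofe's formula persists at linearity defect $2$.

\begin{cor}
If $G$ is a bipartite graph with an edge and $\lind I(G)\le2$, then $\reg I(G)=\inmat(G)+1$.
\end{cor}
\begin{proof}
The inequality $\ge$ holds for all graphs \cite[Lemma 2.2]{K}. For the reverse inequality, use Proposition \ref{prop_reg} if $\inmat(G)=3$. If $\inmat(G)=2$, then $B$ is chordal bipartite, and Lemma \ref{lem_suspension}(iii) applies. If $\inmat(G)=1$, use Theorem \ref{thm_known}(ii).
\end{proof}

\subsection{Chordal bipartite complements}
By \cite{FG}, the next formula covers all connected bipartite graphs of regularity $3$. For these graphs, every value of the linearity defect is thus independent of the field.

\begin{cor}
Suppose that $B$ is chordal bipartite and that both $G$ and $B$ have an edge. Then $\lind I(G)=\inmat(B)-1$.
\end{cor}
\begin{proof}
Put $m=\inmat(B)$. For every induced subgraph of $G$, Lemma \ref{lem_suspension}(iii) gives $\Kc_j=0$ for $j\ge1$. By Propositions \ref{prop_lambda} and \ref{prop_vertex} and Theorem \ref{thm_known}(ii),
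\[
\max\{\lind I(G),2\}=\max\{\reg I(B)-2,2\}=\max\{m-1,2\}.
\]
This settles $m\ge4$. It also settles $m=3$, since then $G$ has an induced $C_6$. If $m\le2$, then $G$ has no induced $C_6$, $C_8$ or $3K_2$. So $G$ is chordal bipartite with $\inmat(G)=m$, and Theorem \ref{thm_known}(ii) applies.
\end{proof}

\subsection{Star cutsets}
Following Chv\'atal \cite{C}, a \emph{star cutset} of a graph is a set $L$ of vertices whose removal leaves a disconnected graph, and which contains a vertex adjacent to all other vertices of $L$.

\begin{thm}
\label{thm_star}
Let $G$ be any graph.
\begin{enumerate}[\quad\rm(i)]
\item There is an induced subgraph $H$ such that $\lind I(H)=\lind I(G)$ and $H^c$ has no star cutset.
\item Suppose that every non-bipartite induced subgraph of $G$ has a star cutset in its complement. Then the conclusions of Theorem \ref{thm_ld2} hold for $G$.
\item Every weakly chordal graph satisfies the hypothesis of \textup{(ii)}.
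\end{enumerate}
\end{thm}
\begin{proof}
(i) Suppose that $G^c$ has a star cutset $L$ with center $v$. Write $V\setminus L=A_1\sqcup A_2$, where the $A_i$ are non-empty and no edge of $G^c$ joins them. For $U\ni v$, the complex $\Ind G[U]$ is the union of its restrictions to $U\setminus A_1$ and $U\setminus A_2$. These meet in a cone with apex $v$, so
\[
\Hc_j(U)=\Hc_j(U\setminus A_1)\oplus\Hc_j(U\setminus A_2).
\]
By (T1) and \eqref{eq_delete}, $\lambda(G)=\lambda(G\setminus v)$. So if $G$ has an edge, we may take for $H$ a minimal induced subgraph with $\lambda(H)=\lind I(G)$. Otherwise we take a single vertex.

(ii) The graph $H$ in (i) is bipartite. Apply Theorem \ref{thm_ld2} to it, and recall that the linearity defect does not increase on passing to induced subgraphs.

(iii) This is a variant of Hayward's star cutset theorem \cite{Ha}. We show by induction that $G^c$ has a star cutset if $G$ is weakly chordal and not bipartite. By the two-pair theorem \cite{HHM}, $G^c$ has non-adjacent vertices $x,y$ that are separated by their set $L$ of common neighbors. Then $L\cup\{x\}$ or $L\cup\{y\}$ is a star cutset, unless $V=L\cup\{x,y\}$. In the latter case $xy$ is a component of $G$, so $G[L]$ is not bipartite. Adding $x$ and $y$ to a star cutset of $G[L]^c$ gives one of $G^c$.
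\end{proof}

\section{Characteristic dependence}
\label{sect_char}

Let $F$ be a bipartite graph with sides $P$ and $Q$. Form a graph $G_F$ from $F^{\bc}$ by making $Q$ a clique and adding a vertex $v$ whose neighbors are the vertices of $P$. This construction turns regularity into linearity defect.

\begin{thm}
\label{thm_gadget}
The graded Betti numbers of $I(G_F)$ do not depend on $\kk$, and $\reg I(G_F)\le3$. If $F$ has an edge, then
\[
\max\{\lind I(G_F),1\}=\reg I(F)-1.
\]
\end{thm}
\begin{proof}
The independence complex of an induced subgraph of $G_F\setminus v$ is a simplex on a subset of $P$ with cones attached along some of its faces. So its components are contractible. Adding $v$ cones off a finite set of points. Thus every induced subcomplex of $\Ind G_F$ has the homotopy type of a graph, and Hochster's formula gives the first assertion.

An induced subgraph that omits $v$ or misses $P$ has linearity defect $0$, by Fr\"oberg's theorem. Any other is $G_{F'}$ for an induced subgraph $F'$ of $F$. We evaluate $\lambda(G_{F'})$ at $v$. Here $W$ is a clique, so $\Kc_j=0$ for $j\ge1$. The space $\Kc_0(U)$ consists of the combinations, with coefficient sum zero, of those $q\in U\cap Q$ that have an $F'$-neighbor in $U$.

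For a graph $E$ on the vertex set of $F'$, let $\Jc_E$ be the diagram with value $\kk$ on the sets containing an edge of $E$, and $0$ elsewhere. By (T1) and (T2), $h^p(\Jc_E)=\rH^{p-2}(\Ind E;\kk)$. Let $E_q$ consist of the edges of $F'$ at $q$. There is an exact sequence
\[
0\to\Kc_0\to\bigoplus_{q\in W}\Jc_{E_q}\to\Jc_{F'}\to0,
\]
and $h^p(\Jc_{E_q})=0$ for $p\ne2$. Hence $h^{d+3}(\Kc_0)\cong\rH^d(\Ind F';\kk)$ for $d\ge1$. Propositions \ref{prop_lambda} and \ref{prop_vertex}(ii) now give the formula.
\end{proof}

\begin{ex}
Let $m\ge2$, and triangulate the space obtained by attaching a disc to a circle by a map of degree $m$ that wraps evenly around it. Every edge lies in at least two triangles. As in \cite{NR,DK}, let $P$ be the set of vertices and $Q$ the set of triangles, and join $p$ to $q$ in $F$ when $p\notin q$. By Lemma \ref{lem_suspension}(i), the regularity of $I(F)$ is determined by the homology of subcomplexes of the triangulation.

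If $\chara\kk$ divides $m$, the whole complex has $H_2\neq0$, so $\reg I(F)=5$. Otherwise the whole complex is acyclic. Then no subcomplex has $H_2\ne0$, and deleting one triangle creates $H_1$, so $\reg I(F)=4$. Therefore $\lind I(G_F)$ is $4$ if $\chara\kk$ divides $m$, and $3$ otherwise. The Betti numbers of $I(G_F)$ are the same over all fields.
\end{ex}

\begin{ex}
Let $F=(C_{2n})^{\bc}$ with $n\ge3$. By Lemma \ref{lem_suspension}(i), $\reg I(F)=4$, and all proper induced subgraphs of $F$ have regularity at most $3$. So $\lind I(G_F)=3$, while every proper induced subgraph of $G_F$ has linearity defect at most $2$. The graph $G_F$ has $2n+1$ vertices and a vertex of degree $n$, so it is not an anticycle. Hence, apart from the anticycles, there are infinitely many minimal graphs with linearity defect greater than $2$.
\end{ex}

The following parts of the questions in \cite{NV} remain open.

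\begin{quest}
Is the condition $\lind I(G)=2$ independent of the field for all graphs $G$? For bipartite $G$ and $\ell\in\{3,4,5\}$, is the condition $\lind I(G)=\ell$ independent of the field?
\end{quest}

\end{document}
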